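# Orthogonal mates for Latin rectangles with polylogarithmically many missing rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häggkvist and Johansson proved that, for fixed $\varepsilon>0$ and large $n$, every $(1-\varepsilon)n\times n$ Latin rectangle has an orthogonal mate. They left open whether this remains true when at most $\sqrt n$ rows are missing. We prove that $(\log n)^{O(1)}$ missing rows suffice. Consequently, every Latin square of order $n$ can be partitioned into $n+(\log n)^{O(1)}$ partial transversals. The previous error term for this problem was a power of $n$.

## 1. Introduction

An $m\times n$ *Latin rectangle* is an array on $n$ symbols with no repetition in any row or column. A *partial transversal* is a set of cells with distinct rows, columns and symbols. An *orthogonal mate* is a second Latin rectangle such that no two cells receive the same ordered pair of symbols. A mate exists exactly when the cells can be partitioned into $n$ partial transversals.

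**Previous results.** Answering a question of Hilton for large $n$, Häggkvist and Johansson [8] proved that a mate exists if $m\le(1-\varepsilon)n$ and $n\ge n_0(\varepsilon)$. To my knowledge this is still the best published range. They remarked that their method might extend to $n-m=\omega(\sqrt n)$, but that $n-m\le\sqrt n$ would need new ideas, "if indeed the theorem is valid in this range".

For a Latin square $L$ of order $n$, let $\chi(L)$ be the least number of partial transversals that partition $L$. It is conjectured that $\chi(L)\le n+2$ [2, 4]. A theorem of Molloy and Reed [17] gives $\chi(L)\le n+O(n^{2/3}\log^4n)$. The best bound I know is $n+O(n^{2/3-1/100})$, due to Kang, Kühn, Methuku and Osthus [13]; see the survey [12].

More is known about single transversals and about random squares. Keevash, Pokrovskiy, Sudakov and Yepremyan [14] found a partial transversal of size $n-O(\log n/\log\log n)$ in every Latin square, and Montgomery [19] found one of size $n-1$ for large $n$. Bowtell and Montgomery [3] proved that almost every Latin square has a mate. These results do not decompose an arbitrary rectangle.

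**New results.** Put $C_0=10^8$. This constant has not been optimised.

**Theorem 1.** *For all sufficiently large $n$, every $m\times n$ Latin rectangle with $m\le n-(\log n)^{C_0}$ has an orthogonal mate.*

**Corollary 2.** *For all sufficiently large $n$, every Latin square $L$ of order $n$ satisfies $\chi(L)\le n+(\log n)^{C_0}$.*

**Method and credit.** The main ingredient is a bounded-degree absorber that exists in every Latin square (Proposition 7). It absorbs any balanced subset of a prescribed set, leaving only polylogarithmically many columns and symbols uncovered. It is sparse enough that each of the $n$ transversals can have its own. We then build the transversals in groups of geometrically decreasing size.

Several ideas are adapted from earlier work. Classes of exchangeable labels come from Montgomery [19], and assembling absorbers along a sparse template comes from [18]. Expansion using few labels appears in [14]. We use random walks to find paths without conflicts as in [11]. The global scheme is a form of iterative absorption (see [1]), and each round uses the nibble with reserves, in the spirit of [5]. The external results needed in the proof are stated in Section 2.

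## 2. Notation and quoted results

Throughout, $n$ is large, $\ell=\ln n$ and $\eta=\ell^{-20}$. All asymptotic estimates are uniform in the Latin square and in all indices.

We regard a Latin square as a 3-uniform hypergraph $H$ on $V=R\cup C\cup S$ (rows, columns and symbols), whose edges are the *cells*. Two vertices $u,v$ in different parts lie in exactly one cell, whose third vertex we denote by $u*v$. Columns and symbols are called *points*, and $\bar e$ is the pair of points of a cell $e$. A vertex set is *balanced* if it has equally many vertices in the three parts.

For a set $G$ of cells, $\Delta(G)$ is its maximum degree and $G[X]$ is the set of its cells contained in $X$. For a weighting $w$ of cells, put $\partial w(v)=\sum_{e\ni v}w(e)$. For a function $g$ on vertices, put $g(e)=\sum_{v\in e}g(v)$. An *obstacle* is a pair $(F,\Phi)$ with $F\subseteq V$, $\Phi\subseteq H$, $|F|\le\eta n$ and $\Delta(\Phi)\le\eta n$.

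We use Chernoff's bounds, the minimax theorem, Hall's theorem that every Latin rectangle extends to a Latin square [9], and the following results.

**Theorem A** (Ehard, Glock and Joos [6, Theorem 1.2], with $r=4$, $\delta=1/2$). Let $\varepsilon_0=1/1600$ and let $\Delta$ be large. Let $\mathcal H$ be a 4-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon_0^2})$ edges. Suppose we are given at most $\exp(\Delta^{\varepsilon_0^2})$ nonnegative edge weightings $\omega$, each with total weight $\omega(\mathcal H)\ge\Delta^{3/2}\max\omega$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon_0})\omega(\mathcal H)/\Delta$ for all of them.

**Theorem B** (Haxell [10]). If the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into sets of size at least $2\Delta$, then some independent set meets all these sets.

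**Theorem C** (Sinclair and Jerrum [20]). Let $T$ be a symmetric stochastic matrix on a finite set $Q$, with diagonal entries at least $1/2$. Suppose that $\sum_{x\in X,\,y\notin X}T(x,y)\ge\psi|X|$ whenever $|X|\le|Q|/2$. Then $\big|T^j(x,y)-1/|Q|\big|\le(1-\psi^2/2)^j$ for all $x,y,j$.

**Theorem D** (Beneš networks; see [16, §3.2]). For $r\ge1$ there is a digraph with $2r+1$ levels of $2^r$ vertices, with arcs only from each level to the next, and with in- and out-degrees at most 2, in which every bijection from the first level to the last is realised by vertex-disjoint paths.

**Theorem E** (symmetrisation and contraction; [15, §6.1 and Theorem 4.12]). Let $\xi_i$ be Bernoulli($p$) variables and $\epsilon_i$ uniform signs, all independent. For a bounded set $X\subseteq\mathbb R^N$ and $\theta>0$,
$$\mathbb E\exp\Big(\theta\sup_{x\in X}\Big|\sum_i(p-\xi_i)\max(x_i,0)\Big|\Big)\le\mathbb E\exp\Big(4\theta\sup_{x\in X}\Big|\sum_i\epsilon_i\xi_ix_i\Big|\Big).$$

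## 3. Selectors

Fix a Latin square $H$. Our first gadget covers the points of any one of up to three cells in a row, without needing the row itself.

**Lemma 3.** *One can call at most $\ell^{-4}n^2$ cells bad, and the others good, so that the following holds. Let $e_1,\dots,e_j$, where $1\le j\le3$, be distinct good cells in one row, and let $(F,\Phi)$ be an obstacle. Then there is a set $W$ of at most $\ell^{14}$ vertices, disjoint from $F\cup\bar e_1\cup\dots\cup\bar e_j$, such that each $W\cup\bar e_i$ has a perfect matching in $H\setminus\Phi$.*

We call the union of these $j$ matchings a *selector* with *interior* $W$.

**Proof.** *Runs.* Given rows $r,a,t$, columns $p,x$ and a symbol $q$, define
$$y=r*x,\quad u=a*x,\quad b=p*y,\quad v=t*u,\quad v'=t*q,\quad u'=b*v',\quad z=v*u'.$$
We call this a *run* on the cell $\{r,x,y\}$. Its *output* is the row $z$. Put $I=\{t,u,b,v,v',u'\}$ and
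$$M^0=\{tvu,\ bv'u'\},\qquad M^1=\{axu,\ bpy,\ tv'q,\ zvu'\}.$$
If all the vertices are distinct, then $M^0$ is a perfect matching of $I$, and $M^1$ is a perfect matching of $I\cup\{x,y,a,p,q,z\}$. We need three facts.

1. With the other parameters fixed, $z$ is a bijective function of $a$, and also of $p$. Every other vertex depends on at most one of $a,p$.

2. Fix $r,x$ and choose $a,p,q,t$ uniformly and independently. Every vertex other than $r,x,y$ is uniform in its part. The cells $axu$ and $bpy$ are uniform among the cells through $x$ and $y$ respectively. The other four cells are uniform in $H$.

3. Take runs on at most three fixed distinct cells of row $r$, with common random $a,p,q$ and independent random $t_i$. With probability $1-O(1/n)$, the vertices $r,a,p,q,x_i,y_i,z_i$ and the members of the sets $I_i$ are all distinct, except that outputs may equal one another.

Facts 1 and 2 follow from the formulas. For Fact 3, the $x_i$ are distinct, as are the $y_i$, the $u_i$ and the $b_i$. For every other relevant pair in the same part, one member is a bijective function of a random parameter on which the other does not depend.

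*Doubles.* A *double* is an ordered pair of runs with the same $r,a,p,q$. Its *interior* consists of the twenty vertices $r,a,p,q,x_1,y_1,x_2,y_2$ and the members of $I_1,I_2$. It is *proper* if these are distinct and differ from both outputs. A uniformly random double is proper with probability $1-O(1/n)$. By Facts 1 and 2, conditional on $z_1$, each interior vertex is uniform in its part.

In a proper double, $M_1^1\cup M_2^0\cup\{rx_2y_2\}$ is a perfect matching of the interior together with $z_1$. The symmetric choice matches the interior together with $z_2$. The cells of these two matchings are the *cells of the double*.

*Classes.* Let $P(z,z')$ be $n$ times the probability that a random double is proper and has outputs $(z,z')$. This matrix is symmetric. Put $\phi=\ell^{-6}$. Start with the single class $R$. As long as some class $Q$ has a subset $X$ with
$$|X|\le|Q|/2,\qquad \sum_{z\in X,\ z'\in Q\setminus X}P(z,z')<\phi|X|,$$
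split $Q$ into $X$ and $Q\setminus X$. Each row belongs to $X$ in at most $\log_2n$ splits. Hence the outputs of a random double lie in different final classes with probability at most $2\phi\log_2n+O(1/n)\le3\ell^{-5}$.

For each $(r,a,p,q)$, let $Q(r,a,p,q)$ be a most likely class of the output when $x,t$ are random. Two independent samples from a distribution agree with probability at most its largest atom. So a uniformly random run has $z\notin Q(r,a,p,q)$ with probability at most $3\ell^{-5}$. Call a cell *bad* if this probability exceeds $1/10$ for a random run on that cell. There are at most $30\ell^{-5}n^2\le\ell^{-4}n^2$ bad cells.

*Walks.* A random step from a row $z$ is defined as follows. With probability $1/2$, stay idle. Otherwise sample a uniform double with first output $z$. If it is proper and its second output is in the class of $z$, *use* the double and move to that output. If not, stay idle.

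Interchanging the two runs of a double shows that this walk, including its record of used doubles, is reversible with respect to the uniform distribution. Its transition matrix $T$ on a class $Q$ satisfies Theorem C with $\psi=\phi/2$. With $k=\lceil16\ell^{13}\rceil$ we obtain
$$\frac1{2|Q|}\le T^s(z,z')\le\frac3{2|Q|}\qquad(s\ge k;\ z,z'\in Q).\tag{1}$$
A *bridge* from $z$ to $z'$ is a walk of $3k+2$ steps from $z$, conditioned to end at $z'$. Delete a fixed block of $k$ consecutive steps from a bridge, and reverse the final segment. By (1) and reversibility, the joint law of the two segments is at most three times the law of independent unconditioned walks from $z$ and $z'$.

*The random construction.* Take runs on $e_1,\dots,e_j$ as in Fact 3, and call their vertices *base vertices*. With probability at least $7/10$, all outputs lie in one class. In that case take independent bridges from $z_1$ to $z_2,\dots,z_j$. We claim that the probability that the outputs lie in one class and one of the following occurs is $o(1)$.

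- (a) The conclusion of Fact 3 fails, or a base vertex other than $r,x_i,y_i$ lies in $F$, or some $M_i^0\cup M_i^1$ meets $\Phi$.
- (b) A visited row lies in $F$ or equals a non-output base vertex.
- (c) A used double has a cell in $\Phi$.
- (d) The interior of a used double contains a vertex of $F$, a base vertex, a visited row, or an interior vertex of the double used at another step.

Event (a) has probability $O(\eta+1/n)$. Each instance of (b)–(d) involves the base vertices and at most two steps. Each bridge has a block of $k$ consecutive steps avoiding those steps. At the cost of a factor 9, we may therefore estimate the probability of the instance for unconditioned walks from the outputs, independent given the base vertices. We may also drop the requirement that the outputs share a class. Each such walk is stationary, since each output is uniform.

For (b), each output is independent of any single non-output base vertex, by Fact 1. So each visited row is uniform and independent of that vertex.

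For (c), each sampled double is uniform, so each of its cells lies in $\Phi$ with probability at most $\eta$.

For (d), condition on the base vertices, the other walks, and the earlier steps of the walk in question. Any given vertex then lies in the interior of the double used at the next step with probability at most $20/n$. This handles everything except a row visited later in the same walk. For that case, apply the same argument to the reversed walk, which has the same law.

The total probability is $O(k\eta+k^2/n)=o(1)$, as claimed. Fix an outcome with all outputs in one class and none of (a)–(d).

*The matchings.* Let $O$ consist of the outputs and all visited rows. The used doubles form a connected multigraph on $O$. Choose a spanning tree. Let $W$ be the union of $\{a,p,q\}$, the sets $I_i$, the set $O$, and the interiors of the doubles in the tree. Then $|W|=O(k)\le\ell^{14}$.

To match $W\cup\bar e_i$, take $M_i^1$ and all $M_{i'}^0$ with $i'\ne i$. Root the tree at $z_i$, and use each double in the tree to match its interior together with its end farther from the root. ∎

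## 4. A sparse absorber in every Latin square

In this section we also view a cell $\{r,x,y\}$ as an *edge* $xy$, with *label* $r$, of the complete bipartite graph on $C\cup S$. For an edge set $M$, let $c(M)\in\mathbb Z^R$ count its edges of each label. Write $\mathbf e_r$ for the unit vectors of $\mathbb Z^R$.

Selectors will let us simulate a matching of this graph in which labels repeat, provided its vector $c(M)$ is fixed in advance. We first find cycles with which to adjust that vector. Put $\lambda=\lceil25\ell\rceil$.

**Lemma 4.** *There is a set $\Lambda$ of $O(\ell)$ rows, containing $O(\ell^{-3}n)$ bad cells in total, with the following property. For $|F|\le\eta n$, let $G_F$ be the graph of good edges that avoid $F$ and have labels in $\Lambda$. Then there is a set $X_F$ of all but $o(n)$ points, any two of which are at distance at most $\lambda$ in $G_F$.*

**Proof.** We use random subproducts, following Erdős and Rényi [7]. Let $h=\lceil4\log_2n\rceil$, and choose independent uniform rows $a_1,b_1,\dots,a_h,b_h$. Let $\Pi_i$ be the matrix of the permutation $x\mapsto b_i*(a_i*x)$ of $C$. All entries of $\mathbb E\Pi_i$ equal $1/n$. So for every row vector $g$ with sum zero,
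$$\mathbb E\|g(\mathrm{Id}+\Pi_i)/2\|_2^2=\|g\|_2^2/2.$$
Hence $T=\prod_i(\mathrm{Id}+\Pi_i)/2$ satisfies $\mathbb E\sum_{x,x'}(T(x,x')-1/n)^2\le n2^{-h}\le n^{-3}$. By Markov's inequality, we can fix the rows so that all entries of $T$ are at least $1/(2n)$ and the rows contain at most $6h\ell^{-4}n$ bad cells, counted with multiplicity. Let $\Lambda$ be the set of these rows.

Start at a uniform column. At stage $i$, with probability $1/2$ stay put, and otherwise follow the edge labelled $a_i$ and then the edge labelled $b_i$. This walk meets $F$ or a bad edge with probability $O(h\eta+h\ell^{-4})=o(1)$. Fix a starting column $x_0$ for which the probability is $o(1)$.

Every column is the endpoint with probability at least $1/(2n)$. So all but $o(n)$ columns are within distance $2h$ of $x_0$ in $G_F$. Following edges labelled $a_1$, all but $o(n)$ symbols are within distance $2h+1$. Finally, $4h+2\le\lambda$. ∎

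Call a row *typical* if it has at most $n/100$ bad cells. All but $o(n)$ rows are typical, including all rows of $\Lambda$.

**Lemma 5.** *Let $|F|\le\eta n$. There are cycles of good edges, avoiding $F$ and of length at most $5\lambda$, of the following two kinds.*

*(i) For each typical $r\notin\Lambda$, a cycle with one edge labelled $r$ and all other labels in $\Lambda$.*

*(ii) For any distinct $r,r'\in\Lambda$, a cycle whose two perfect matchings $O^0,O^1$ satisfy*
$$c(O^1)-c(O^0)=j(\mathbf e_{r'}-\mathbf e_r)+w,\qquad 1\le j\le2\lambda,\quad\|w\|_1<2j,$$
*and whose labels all lie in $\Lambda$.*

**Proof.** For (i), take a good edge labelled $r$ with both ends in $X_F$, and join its ends by a shortest path in $G_F$.

For (ii), walk $4\lambda$ steps from a uniform column, using the labels $r,r'$ alternately. With probability $1-o(1)$ the walk lies in $G_F$ and has both ends in $X_F$. Fix such a walk. If it repeats a vertex, it contains an alternating cycle of length at most $4\lambda$, which works with $w=0$.

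Otherwise it is a path $P$. Join its ends by a path of length at most $\lambda$ in $G_F$, and cut this second path at its vertices on $P$. Some piece, of length $s\ge1$, has its ends at distance $s'\ge4s$ along $P$. This piece and the corresponding segment of $P$ form a cycle. Put $j=\lfloor s'/2\rfloor$. With the two matchings suitably named, the first $2j$ edges of the segment contribute $j(\mathbf e_{r'}-\mathbf e_r)$. There are at most $s+1<4s\le2j$ other edges. ∎

**Lemma 6.** *For $h\ge1$ there is a bipartite graph $N_h$ with sides $N^+,N^-$, maximum degree at most 3 and $O(h\log 2h)$ vertices, which has $h$ inputs in $N^+$ and $h$ outputs in $N^-$ with the following properties. No input is adjacent to an output. Deleting any equal numbers of inputs and outputs leaves a graph with a perfect matching.*

**Proof.** Take the digraph of Theorem D with $h\le2^r\le2h$. Create a vertex $v^+$ for each $v$ outside the last level, and a vertex $v^-$ for each $v$ outside the first. Add the edge $u^+v^-$ for each arc $uv$, and the edge $v^+v^-$ for each internal vertex $v$. Keep only $h$ vertices from each of the first and last levels; these are the inputs and outputs. To obtain a required matching, route the surviving inputs to the surviving outputs. Take the edges corresponding to the arcs of these paths, and $v^+v^-$ for every internal $v$ on none of them. ∎

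**Proposition 7.** *There is an integer $0\le y_0\le\ell^4$, depending only on $H$, with the following property. Let $Z\subseteq V$ with $1\le|Z|\le\ell^{-50}n$, and let $(F,\Phi)$ be an obstacle with $|F|\le\eta n/2$. Then there are a set $U\subseteq V\setminus(Z\cup F)$, a set of points $Y\subseteq U$, and a set of cells $A\subseteq H[U\cup Z]\setminus\Phi$ such that:*

*(i) $|U|\le\ell^{21}|Z|$, $|Y|\le\ell^4$ and $\Delta(A)\le30$;*

*(ii) $|U\cap C|=|U\cap S|=|U\cap R|+y_0$;*

*(iii) for every balanced $Z'\subseteq Z$ there is $Y'\subseteq Y$ such that $A$ contains a perfect matching of $Z'\cup(U\setminus Y')$.*

**Proof.** Put $\mu=4\lambda|\Lambda|$ and $y_0=\mu|\Lambda|=O(\ell^3)$. Call an edge *useful* if it is good and its label is typical and outside $\Lambda$. Only $o(n^2)$ edges are not useful. Call a point *typical* if at most $n/100$ of its edges are not useful. All but $o(n)$ points are typical.

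We choose vertices successively. A vertex is *fresh* if it is outside $F\cup Z$ and has not been chosen before. The set $U$ will consist of all chosen vertices. The count below shows that fewer than $\eta n$ vertices are ever non-fresh, so Lemmas 3 and 5 apply throughout.

*Step 1: terminals.* For each row $z\in Z$, choose a cell $e_z\notin\Phi$ through $z$ whose points are fresh and typical. These are the two *terminals* of $z$.

For each point $z\in Z$, choose a cell $e_z\notin\Phi$ through $z$ whose row $r_z$ is fresh and whose other point is fresh and typical. Choose a cell $f_z\notin\Phi$ in row $r_z$ with two fresh typical points. Choose one more fresh typical point in the same part as $z$. The four new points are the terminals of $z$. Each choice in this step excludes only $o(n)$ of the $n$ options.

For a balanced $Z'\subseteq Z$, define the matching
$$M_{\rm term}(Z')=\{e_z:z\in Z'\}\cup\{f_z:z\in Z\setminus(R\cup Z')\}.$$
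It covers exactly $Z'$, all the rows $r_z$, and some terminals. Call the other terminals *live*. A vertex $z\notin Z'$ has one live column and one live symbol. A row in $Z'$ has no live terminal. A point in $Z'$ has two live terminals in its own part and one in the other. Since $Z'$ is balanced, exactly $|Z|$ columns and $|Z|$ symbols are live.

*Step 2: a graph $B$ of good edges.* There are equally many terminal columns and terminal symbols, say $h$ of each. The graph $B$ consists of the following vertex-disjoint pieces.

- A copy of $N_h$ made of useful edges, whose inputs and outputs are the terminal columns and symbols. Embed its other vertices greedily as fresh typical points. This is possible because each has at most three earlier neighbours, all typical.
- For each edge $g$ of this copy, a fresh cycle $O_g$ from Lemma 5(i) for the label of $g$. Let $s=O(|Z|\ell^2)$ be the number of edges so far.
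- For each ordered pair of distinct rows of $\Lambda$, $s$ fresh cycles from Lemma 5(ii). Call these *correcting cycles*.
- For each $r\in\Lambda$, $2\mu$ fresh good edges labelled $r$. Call these *slack edges*, and let $Y$ be the set of their $4y_0$ points.

Thus $B$ has maximum degree at most 3 and $O(|Z|\ell^5)$ edges, all with typical labels.

**Claim.** *There is $\nu\in\mathbb Z^R$ such that, for every balanced $Z'\subseteq Z$, the graph $B$ has a matching $M$ with $c(M)=\nu$ whose uncovered vertices are the non-live terminals together with $y_0$ columns and $y_0$ symbols of $Y$.*

To prove this, form a matching $M(Z')$ as follows. In $N_h$, delete the non-live terminals and take a perfect matching. On $O_g$, take the perfect matching containing the edge with the label of $g$ if $g$ was not taken, and the other perfect matching if it was. On each correcting cycle, take $O^0$.

Neither the size of $M(Z')$ nor the count of any label outside $\Lambda$ depends on $Z'$. So
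$$x=c(M(Z'))-c(M(\varnothing))$$
is supported on $\Lambda$, has sum zero, and satisfies $\|x\|_1\le s$.

If $\|x\|_1\ge\mu$, there are $r,r'\in\Lambda$ with $x_r\ge2\lambda$ and $x_{r'}\le-2\lambda$. Switch a correcting cycle for $(r,r')$ from $O^0$ to $O^1$, and update $x$. It remains supported on $\Lambda$ with sum zero, and its norm decreases by at least $2j-\|w\|_1\ge1$. So at most $s$ switches are needed to reach $\|x\|_1<\mu$, and enough correcting cycles are available.

Finally, add $\mu-x_r$ slack edges of each label $r\in\Lambda$. Exactly $y_0$ slack edges remain unused. This proves the claim with $\nu=c(M(\varnothing))+\mu\sum_{r\in\Lambda}\mathbf e_r$.

*Step 3: simulating $B$.* Let $r$ label $h_r\ge1$ edges of $B$. By the claim, $0\le\nu_r\le h_r$. Take an abstract copy of $N_{h_r}$ and delete all but $\nu_r$ outputs. Identify its inputs with the edges of $B$ labelled $r$. Identify the other vertices of $N^+$ with fresh good edges labelled $r$, called *auxiliary edges*. Each remaining vertex of $N^-$ has between one and three neighbours, which are good cells in row $r$. Give it a selector for these cells, with a fresh interior and avoiding $\Phi$.

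Consider any $\nu_r$ edges of $B$ labelled $r$. Delete the other inputs and take a perfect matching of the abstract graph. In each selector, use the matching corresponding to its matched neighbour. The resulting cells form a matching. They cover exactly the points of the $\nu_r$ given edges, together with the points of all auxiliary edges and all selector interiors for $r$.

Let $A$ consist of the cells $e_z,f_z$ and all the selectors. There are $O(|Z|\ell^6)$ selectors and auxiliary edges, so $|U|=O(|Z|\ell^{20})$. This justifies all the fresh choices. Each vertex is involved in at most nine selectors and two cells from Step 1, so $\Delta(A)\le30$. This proves (i).

For (iii), combine $M_{\rm term}(Z')$ with the simulation of the matching $M$ from the claim. For (ii), take $Z'=\varnothing$ and note that the vertex set of a matching of cells is balanced. ∎

## 5. Fractional matchings

**Lemma 8.** *Let $\varepsilon\le1/10$, and let $H'\subseteq H[V']$ have degree at least $(1-\varepsilon)n$ at every vertex of $V'$. Suppose $f:V'\to[1-\varepsilon,1+\varepsilon]$ has equal sums on the three parts. Then $f=\partial w$ for some weighting $w$ of $H'$ with all values in $[(1-20\varepsilon)/n,(1+20\varepsilon)/n]$.*

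**Proof.** Let $E$ be the space of functions on $V'$ with equal sums on the three parts, with the supremum norm. It contains every $\partial w$. For $g\in E$ with common sum $\sigma$, extend $g$ by zero to $V$ and put
$$Qg(e)=\frac{g(e)-2\sigma/n}{n}.$$
Then $|Qg(e)|\le5\|g\|_\infty/n$, and the sum of $Qg$ over all cells of $H$ through $v$ is $g(v)$. After restricting $Qg$ to $H'$, we therefore have $\|\partial Qg-g\|_\infty\le5\varepsilon\|g\|_\infty$. So $\partial Q$ is invertible on $E$, and its inverse has norm at most 2. With $w_0\equiv1/n$, take $w=w_0+Q(\partial Q)^{-1}(f-\partial w_0)$, noting that $\|f-\partial w_0\|_\infty\le2\varepsilon$. ∎

The next lemma transfers all weightings simultaneously to a random set of cells. We may therefore choose the weighting after seeing the set. The proof is the standard sampling argument for subspaces of $L_1$.

**Lemma 9.** *Let $H'\subseteq H$. Let $L$ contain each cell of $H'$ independently with probability $p$, where $D=pn\ge\ell^{100}$. With probability at least $1-n^{-5}$, for every $w:H'\to[0,1]$ there is $w':L\to[0,1]$ with $\|\partial w'-p\,\partial w\|_\infty\le D^{0.55}$.*

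**Proof.** Let $\xi_e$ indicate that $e\in L$. By the minimax theorem, for every $w$,
$$\min_{w'}\|p\,\partial w-\partial w'\|_\infty=\max_{\|g\|_1\le1}\sum_{e\in H'}\big(pw(e)g(e)-\xi_e\max(g(e),0)\big)\le\Xi,$$
where $\Xi=\max_{\|g\|_1\le1}\sum_{e\in H'}(p-\xi_e)\max(g(e),0)$. Apply Theorem E with $\theta=D^{-1/2}$:
$$\mathbb E\exp(\theta\Xi)\le\mathbb E\exp\Big(4\theta\max_v\Big|\sum_{e\ni v}\epsilon_e\xi_e\Big|\Big)\le6n\big(1+p(\cosh4\theta-1)\big)^n\le6n\exp(16).$$
Thus $\Pr(\Xi>D^{0.55})\le6n\exp(16-D^{0.05})\le n^{-5}$. ∎

## 6. Proof of Theorem 1

### 6.1 Parameters

Let $t$ be the largest integer with $n2^{-t-1}\ge\ell^{10^7}$. Put
$$D_j=\frac{n2^{-j}}{1-2^{-t-1}}\quad(1\le j\le t+1),\qquad\kappa=\lfloor D_{t+1}/2\rfloor,\qquad d=\kappa^3.$$
Then $\sum_jD_j=n$, $t=O(\ell)$ and $d=O(\ell^{3\cdot10^7})$. Also put $\alpha=10^{-4}$ and $\rho_j=D_j^{-\alpha}\le\ell^{-1000}$.

Extend the given rectangle to a Latin square $H$. Call $d$ of the added rows *dummy*. The other vertices are *real* and form the set $V_0$. The cells of $H[V_0]$ are also called real. It suffices to colour the real cells with $n$ colours so that each colour class is a matching.

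Split the colours into groups $\Gamma_1,\dots,\Gamma_t$ of sizes
$$K_j=\lfloor(D_j+D_{j+1})/2\rfloor\quad(2\le j\le t),\qquad K_1=n-\sum_{j\ge2}K_j.$$
Then $K_1=D_1+D_2/2+o(n)=(5/8+o(1))n$. The colours of $\Gamma_j$ will be used in round $j$. Each colour $\gamma$ will have a *skip set* $F_\gamma\subseteq V_0$, which it avoids during its round.

### 6.2 Preparation

**Initial skip sets.** For $\gamma\notin\Gamma_1$, let $F_\gamma$ consist of $d-y_0$ columns and $d-y_0$ symbols. Choose them cyclically, so that for each $j\ge2$,
$$\text{each point lies in }K_j(d-y_0)/n+O(1)\text{ of the sets }F_\gamma,\ \gamma\in\Gamma_j.\tag{2}$$
For $\gamma\in\Gamma_1$, provisionally put $F_\gamma=\varnothing$.

**Flexible sets and reserves.** For $\gamma\in\Gamma_j$, let $Z_\gamma$ contain each vertex of $V_0\setminus F_\gamma$ with probability $\rho_j$. Choose disjoint sets of cells $B_1,\dots,B_t$ by placing each real cell in $B_j$ with probability $\rho_jD_j/n$. These choices are independent for different cells and vertex–colour pairs. By Chernoff's bounds, we can fix an outcome with the following properties for every $j\le t$.

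- **(R1)** For $\gamma\in\Gamma_j$, we have $1\le|Z_\gamma|\le4\rho_jn$, and the three parts of $Z_\gamma$ differ in size by at most $n^{0.55}$. Each vertex lies in at most $2\rho_jK_j$ of these sets. Also $\Delta(B_j)\le2\rho_jD_j$.
- **(R2)** Each real cell is contained in $Z_\gamma$ for at least $D_j^{1-4\alpha}$ colours $\gamma\in\Gamma_j$. For each real $v$ and each $\gamma\in\Gamma_j$, at least $D_j^{1-4\alpha}$ cells of $B_j$ through $v$ have both other vertices in $Z_\gamma$.

Indeed, both counts in (R2) are binomial with mean $\Theta(\rho_j^3D_j)$.

**Absorbers.** Apply Proposition 7 to the sets $Z_\gamma$ in turn, obtaining $U_\gamma,Y_\gamma,A_\gamma$. For $\gamma\in\Gamma_j$, let $\Phi$ be the union of all the $B_i$ and all earlier sets $A_{\gamma'}$. Let $F$ consist of:

- the dummy rows and $F_\gamma$;
- the vertices lying in at least $\ell^{50}\rho_jK_j$ earlier sets $U_{\gamma'}$ with $\gamma'\in\Gamma_j$;
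- the vertices lying in at least $\ell^{30}$ earlier sets $Y_{\gamma'}$.

Then $|F|\le3d+4\ell^{-29}n+\ell^{-26}n\le\eta n/2$. The rule ensures that, at all times,
$$\text{each vertex lies in }O(\ell^{50}\rho_jD_j)=o(D_j)\text{ of the sets }Z_\gamma\cup U_\gamma,\ \gamma\in\Gamma_j,\tag{3}$$
$$\text{each vertex lies in at most }\ell^{30}+1\text{ of all the sets }Y_\gamma.\tag{4}$$
By (R1) and (3), $\Delta(\Phi)=O(\ell^{50}n^{1-\alpha})\le\eta n$, so every application is valid.

Put $V_\gamma=V_0\setminus(F_\gamma\cup Z_\gamma\cup U_\gamma)$. Note that $|V\setminus V_\gamma|=o(n)$.

**Layers.** Let $H_0$ be the set of real cells outside all the $B_j$ and $A_\gamma$. Each real vertex has degree $(1-o(1))n$ in $H_0$. Partition $H_0$ into $L_1,\dots,L_{t+1}$, placing each cell independently in $L_j$ with probability $D_j/n$. Put
$$P_1=L_1,\qquad P_{j+1}=L_{j+1}\cup B_j\cup\bigcup_{\gamma\in\Gamma_j}A_\gamma\quad(1\le j\le t).$$
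These sets partition the real cells, and $\Delta(P_j\setminus L_j)=o(D_j)$ by (R1) and (3). By Chernoff's bounds and Lemma 9, we can fix an outcome with the following properties.

- **(L1)** Each real vertex has degree $(1+o(1))D_j$ in $P_j$.
- **(L2)** If $\gamma\in\Gamma_j$ and $v\in V_\gamma$, then only $o(D_j)$ cells of $P_j$ through $v$ are not contained in $V_\gamma$.
- **(L3)** If $\gamma\in\Gamma_j$, then for every $w:H_0[V_\gamma]\to[0,1]$ there is $w':L_{j+1}[V_\gamma]\to[0,1]$ with $\|\partial w'-(D_{j+1}/n)\partial w\|_\infty=O(D_j^{0.55})$.

**Reserved colours.** After the last round, $\kappa$ cells of $P_{t+1}$ will remain in each row. We make room for them now. For each real row $i$, let $Q_i$ be the set of vertices of the cells of $P_{t+1}$ in row $i$. By (L1), $|Q_i|=O(\kappa)$, and each point lies in $O(\kappa)$ of these sets.

Reserve $\kappa$ distinct colours of $\Gamma_1$ for each real row, subject to two conditions. Each colour $\gamma$ is reserved for at most $4\kappa$ rows. The sets $Q_i$ of those rows are disjoint from one another and from $Z_\gamma\cup U_\gamma$.

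This can be done greedily. For a given row, the first condition excludes at most $n/4$ colours. By (3), the second excludes $O(\kappa^3+\kappa\ell^{50}n^{1-\alpha})=o(n)$ colours. There are more than $n/2$ colours in $\Gamma_1$.

For $\gamma\in\Gamma_1$, now let $F_\gamma$ be the union of the sets $Q_i$ over the rows for which $\gamma$ is reserved. Each of these sets has size $O(\kappa^2)=o(d)$, and each point lies in $O(\kappa^2)$ of them.

**Completing the skip sets.** We add points outside $Z_\gamma\cup U_\gamma$ to the sets $F_\gamma$, $\gamma\in\Gamma_1$, so that:

- **(S1)** for every colour, $|F_\gamma\cap C|=|F_\gamma\cap S|=|F_\gamma\cap R|+d-y_0$;
- **(S2)** every point lies in $d+\kappa-y_0$ or $d+\kappa-y_0-1$ of the $n$ skip sets.

We treat columns; symbols are treated in the same way. Condition (S1) calls for $n(d+\kappa-y_0)-\kappa d$ column incidences in total. Give $\kappa d$ columns the smaller target in (S2), and give the others the larger target. Each colour of $\Gamma_1$ then needs $(1+o(1))d$ more columns. By (2), each column needs $(5/8+o(1))d$ more colours. The two total demands are equal.

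Call a pair $\gamma x\in\Gamma_1\times C$ *allowed* if $x$ lies outside the current $F_\gamma\cup Z_\gamma\cup U_\gamma$. Each colour and each column is in $o(n)$ disallowed pairs. Take a largest set $E$ of allowed pairs that exceeds no demand.

Suppose some demand is unmet. Then both a colour $\gamma$ and a column $x$ have unmet demand. By maximality, every column $x'$ with $\gamma x'$ allowed and outside $E$ has its demand met, so $|E|=\Omega(nd)$. Only $o(nd)$ pairs $\gamma'x'\in E$ have $\gamma x'$ or $\gamma'x$ disallowed or already in $E$. Replacing any other pair $\gamma'x'\in E$ by $\gamma x'$ and $\gamma'x$ enlarges $E$, a contradiction. So all demands can be met.

We keep the notation $V_\gamma=V_0\setminus(F_\gamma\cup Z_\gamma\cup U_\gamma)$ for the final skip sets. For $\gamma\in\Gamma_1$, this set has lost $O(d)$ vertices, which affects $O(d)$ cells at each remaining vertex. As $d=o(D_1^{0.55})$, properties (L2) and (L3) still hold. For (L3), extend $w$ by zero and restrict the resulting $w'$.

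By (S1) and Proposition 7(ii), the set $V_\gamma\cup Z_\gamma$ is balanced for every $\gamma$. Also, each real vertex lies outside $V_\gamma$ for only $o(D_j)$ colours $\gamma\in\Gamma_j$.

### 6.3 The rounds

We show inductively that the following can be achieved after round $j$.

> All cells of $P_1\cup\dots\cup P_j$ are coloured, and all other coloured cells lie in $P_{j+1}$. Only colours in $\Gamma_1\cup\dots\cup\Gamma_j$ are used. The class of each such colour $\gamma$ is a perfect matching of $V_0\setminus(F_\gamma\cup Y'_\gamma)$ for some $Y'_\gamma\subseteq Y_\gamma$.

Consider round $j$. Write $K=K_j$, and let $G$ be the set of uncoloured cells of $P_j$.

**Degrees.** We claim that every real vertex satisfies
$$\deg_G(v)=K-(1/2+o(1))D_{j+1}.\tag{5}$$
For $j=1$ this follows from (L1), so let $j\ge2$. A real row has $n$ real cells and is missed by exactly $\kappa$ of the colours used so far. A point has $n-d$ real cells. By (S2), (2) and (4), it is missed by $d+\kappa+o(D_j)$ of the colours used so far. In both cases the number of uncoloured real cells at the vertex is
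$$\sum_{i=j}^tK_i+\kappa+o(D_j)=\frac{D_j}2+\sum_{i=j+1}^{t+1}D_i+o(D_j).$$
All cells of $P_{j+1},\dots,P_{t+1}$ are uncoloured, and $\sum_{i>j}D_i\le D_j$. Subtracting their degrees, as given by (L1), leaves $D_j/2+o(D_j)$. This proves (5). The error depends only on the preparation, so it does not accumulate between rounds.

**A fractional colouring.** Each $e\in G$ is contained in $V_\gamma$ for $k_e=(1-o(1))K$ colours $\gamma\in\Gamma_j$. For these colours put $w_\gamma(e)=1/k_e$. By (5) and (L2), the deficit $f_\gamma=1-\partial w_\gamma$ satisfies
$$f_\gamma(v)=(1+o(1))\frac{D_{j+1}}{2K}\qquad(v\in V_\gamma),$$
where $D_{j+1}/K=\Theta(1)$.

Since $V_\gamma\cup Z_\gamma$ is balanced, (R1) shows that the sums of $f_\gamma$ on the three parts differ by at most $n^{0.55}$. Equalise them by adding a constant of size $O(n^{-0.45})$ on each part. After rescaling, Lemma 8 gives a weighting $w$ of $H_0[V_\gamma]$ with all values $3/4+o(1)$ and
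$$\frac{D_{j+1}}n\,\partial w=\frac{3K}2f_\gamma+O(Kn^{-0.45}).$$
Take $w'$ from (L3), and extend $w_\gamma$ to $L_{j+1}[V_\gamma]$ by $w_\gamma=2w'/(3K)$. Put $w_\gamma=0$ on all other cells. All weights are at most $2/K$, and
$$\partial w_\gamma=1+O(K^{-0.45})\text{ on }V_\gamma,\qquad\sum_\gamma w_\gamma=1\text{ on }G,\qquad\sum_\gamma w_\gamma\le\tfrac23\text{ on }L_{j+1}.\tag{6}$$

**Rounding.** For a real cell $e$ and $\gamma\in\Gamma_j$, define the 4-set
$$[e,\gamma]=\{e\}\cup\{(v,\gamma):v\in e\}.$$
Two such sets share at most one element. A matching of them is a proper partial colouring. Call the cells of $G$ and the pairs $(v,\gamma)$ with $v\in V_\gamma$ *required*. Call the cells of $B_j$ and the pairs $(z,\gamma)$ with $z\in Z_\gamma$ *spare*.

A *repair* is a set $[e,\gamma]$ with one required element and three spare elements. By (R2), each required element lies in at least $D_j^{1-4\alpha}$ repairs. For a spare element $b$, let $N_b$ be the set of required elements that lie in a repair with $b$. By (5) and (R1), $|N_b|=O(K)$.

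Form a hypergraph $\mathcal H$ by including each $[e,\gamma]$ independently with probability $Kw_\gamma(e)/2$. Its edges contain no spare element. By (6) and Chernoff's bounds, we can fix $\mathcal H$ so that all degrees are at most $\Delta=K/2+K^{0.6}$ and every required element has degree at least $\Delta-2K^{0.6}$.

For each spare $b$ with $|N_b|\ge K^{0.6}$, give each edge of $\mathcal H$ a weight equal to its number of elements in $N_b$. This weighting has maximum at most 4 and total at least $|N_b|(\Delta-2K^{0.6})\ge4\Delta^{3/2}$. There are at most $n^3$ edges and $4n^2$ weightings, while $\Delta^{\varepsilon_0^2}\ge\ell^3$. So Theorem A gives a matching $\mathcal M$ that leaves only $O(K^{1-\varepsilon_0})$ elements of each such $N_b$ uncovered. The same bound is trivial when $|N_b|<K^{0.6}$.

Consider the repairs whose required element is not covered by $\mathcal M$, grouped by that element. Join two repairs if they share a spare element. This graph has maximum degree $O(K^{1-\varepsilon_0})$, and every group has size at least $D_j^{1-4\alpha}$. Since $4\alpha<\varepsilon_0$, Theorem B gives pairwise disjoint repairs, one from each group. Add them to $\mathcal M$.

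We have now properly coloured all of $G$ and some cells of $L_{j+1}\cup B_j$. The class of each $\gamma\in\Gamma_j$ covers all of $V_\gamma$, part of $Z_\gamma$, and nothing else.

**Absorption.** Since $V_\gamma\cup Z_\gamma$ is balanced, so is the uncovered part $Z'_\gamma$ of $Z_\gamma$. Give colour $\gamma$ to the matching in $A_\gamma$ supplied by Proposition 7(iii). The sets $A_\gamma$, $\gamma\in\Gamma_j$, are pairwise disjoint, lie in $P_{j+1}$, and were uncoloured until now. This completes round $j$.

### 6.4 The last cells

After round $t$, each real row $i$ contains every colour except its $\kappa$ reserved colours. It therefore has exactly $\kappa$ uncoloured cells, all in $P_{t+1}$. Give them the reserved colours by any bijection.

A cell of row $i$ that receives colour $\gamma$ in this way lies within $Q_i\subseteq F_\gamma$. It is therefore disjoint from the cells coloured $\gamma$ during the rounds. It is also disjoint from the other new cells of colour $\gamma$, because the corresponding sets $Q_i$ are disjoint.

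Thus the real cells are partitioned into $n$ matchings. Restricted to the original rectangle, the colours form an orthogonal mate. ∎

## 7. Proof of Corollary 2

Section 6 gives a proper colouring, with $n$ colours, of all but $d$ rows of $L$. Add the remaining rows one at a time. Colour each new row by a uniformly random bijection with the $n$ colours. Then uncolour every old cell that meets the new cell of its own colour.

An old cell loses its colour only if that colour is assigned to one of two specified cells of the new row. The coloured cells through a vertex have distinct colours. So the probability that at least $k$ of them lose their colours in this step is at most
$$\binom nk2^k\frac{(n-k)!}{n!}=\frac{2^k}{k!}.$$
For $k=\lceil\ell\rceil$ this is $o(1/n)$. We can therefore choose each bijection so that every vertex loses at most $\ell$ coloured cells.

At the end, the uncoloured cells have maximum degree at most $d\ell$. They can be coloured greedily with $\lceil3d\ell\rceil\le\ell^{C_0}$ new colours. ∎

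It remains open whether a bounded number of missing rows, or even a single missing row, suffices in Theorem 1.

## References

1. B. Barber, D. Kühn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, *Adv. Math.* 288 (2016).
2. N. Besharati, L. Goddyn, E. S. Mahmoodian and M. Mortezaeefar, On the chromatic number of Latin square graphs, *Discrete Math.* 339 (2016).
3. C. Bowtell and R. Montgomery, Almost every Latin square has a decomposition into transversals, arXiv:2501.05438.
4. N. Cavenagh and J. Kuhl, On the chromatic index of Latin squares, *Contrib. Discrete Math.* 10 (2015).
5. M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.
6. S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, *Combin. Probab. Comput.* 29 (2020); arXiv:1907.09946.
7. P. Erdős and A. Rényi, Probabilistic methods in group theory, *J. Analyse Math.* 14 (1965).
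8. R. Häggkvist and A. Johansson, Orthogonal Latin rectangles, *Combin. Probab. Comput.* 17 (2008); arXiv:math/0409398.
9. M. Hall, An existence theorem for Latin squares, *Bull. Amer. Math. Soc.* 51 (1945).
10. P. E. Haxell, A note on vertex list colouring, *Combin. Probab. Comput.* 10 (2001).
11. T. Jiang, S. Letzter, A. Methuku and L. Yepremyan, Rainbow subdivisions of cliques, *Random Structures Algorithms* 64 (2024).
12. D. Y. Kang, T. Kelly, D. Kühn, A. Methuku and D. Osthus, Graph and hypergraph colouring via nibble methods: a survey, arXiv:2106.13733.
13. D. Y. Kang, D. Kühn, A. Methuku and D. Osthus, New bounds on the size of nearly perfect matchings in almost regular hypergraphs, *J. London Math. Soc.* 108 (2023).
14. P. Keevash, A. Pokrovskiy, B. Sudakov and L. Yepremyan, New bounds for Ryser's conjecture and related problems, *Trans. Amer. Math. Soc. Ser. B* 9 (2022).
15. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
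16. F. T. Leighton, *Introduction to Parallel Algorithms and Architectures*, Morgan Kaufmann, 1992.
17. M. Molloy and B. Reed, Near-optimal list colorings, *Random Structures Algorithms* 17 (2000).
18. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019).
19. R. Montgomery, A proof of the Ryser–Brualdi–Stein conjecture for large even $n$, arXiv:2310.19779.
20. A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, *Inform. and Comput.* 82 (1989).
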